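# Certified local states for block interaction product states from a single-fragment Lyapunov equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The density matrix renormalization group (DMRG) in a basis of block interaction product states (BIPSs) is efficient because a few local states can represent a strongly correlated fragment. However, these states come from a bath model or from an approximate supersystem wave function, and the resulting error is unknown. In this study, we obtain them from a linear equation posed on the fragment alone. Outside a retained low-energy space, its solution bounds the exact reduced density matrix of every eigenstate in a prescribed energy window. The discarded weights, summed over fragments, then give a rigorous error bound for ground and excited levels together. No bath and no gap of the whole system are required, and spin symmetry is preserved. With $n$ local states, the error per fragment is $O(n^{-p})$. For $r$ coupling operators and a small dimensionless squared coupling $\theta$, the exponent is $p\sim\ln(1/\theta)/\ln[r\ln(1/\theta)]$. An exactly solvable model shows that no choice of local states has an asymptotically better worst-case exponent. All results are analytical.

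## 1. Introduction

DMRG [1] owes its accuracy to keeping the dominant eigenvectors of a reduced density matrix (RDM). In aggregates, polymers and polynuclear complexes, correlation within fragments is much stronger than between them, so it is natural to treat each fragment as one large site [2]. A fragment of $\tilde k$ orbitals has $4^{\tilde k}$ states, and most must be discarded before the global calculation starts. At that stage the exact RDM is not available.

Existing methods use a substitute for it. Cluster mean-field theory (cMF) [3] keeps one state, while active-space decomposition (ASD) [4] keeps low-lying fragment eigenstates. Embedded Schmidt truncation [5] uses the RDM of a fragment coupled to a small bath. Tensor product selected configuration interaction (TPSCI) [5,6] and the recent solvers for excitonic renormalization (XR) [7,8] refine the states iteratively against an approximate supersystem solution.

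The BIPS-DMRG method of Cheng, Xie, Xie and Ma [9] combines a bath from density matrix embedding theory (DMET) [10] with spin-adapted cluster DMRG (cDMRG). They report ground-state errors of 0.35–2.95 mE$_h$ with 16–64 states per fragment. Their excited-state errors are 4.8–7.0 mE$_h$, which they attribute to the ground-state bath, and they leave better excited-state baths for future work. To our knowledge, none of these schemes bounds its own error.

Rigorous results exist in other settings. Kressner and Uschmajew [11] proved algebraic low-rank convergence for a nondegenerate ground state by balancing contraction against rank growth, an argument that we also use. Their exponent is governed by the global gap divided by the total spectral width, so it shrinks as fragments are added. The viable sets of Arad et al. [12] are guaranteed block bases, but they concern short-range chains. Local energy cutoffs can be justified on lattices [13], at the price of keeping every state below a cutoff that rises with the accuracy. The generalized area law of Kim et al. [14] dispenses with geometry but assumes a gapped adiabatic path.

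In this work, we replace the model RDM by the solution $G$ of a generalized Lyapunov equation. In control theory, $G$ is the reachability Gramian of a bilinear system [15], and Redmann showed that such Gramians bound trajectories driven by scalar inputs [16]. Here the inputs are operators of an interacting quantum environment, and the objects to be bounded are eigenstates and eigenvalues. One term of the equation has the form of White's density-matrix correction [17].

We prove that $G$ dominates the exact RDMs (eq 11) and certifies all low-lying energies (eq 15). We then derive the convergence rate (eqs 18 and 19) and a matching lower bound (eq 27). For dispersion-bound aggregates, we show that the new states reach any order in the coupling, whereas the DMET criterion misses the leading order.

## 2. Theory and Methodology

### 2.1 BIPS basics

Let orthonormal localized orbitals be divided into $N$ fragments, and let $H$ act on the product of their Fock spaces. A chemical-potential term may be included to select the electron number. We write $E_g(X)$ for the lowest eigenvalue of $X$, and $E_g=E_g(H)$. The notation $X\le Y$ means that $Y-X$ is positive semidefinite.

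The local states of fragment $I$ define a projector $P_I$, which we take to commute with the fragment's electron number and spin. Let $E_1\le E_2\le\cdots$ be the levels of $H$ in a given sector of total electron number and spin. Let $\tilde E_j$ be the corresponding levels in the product basis. These are the energies of cDMRG at convergence in its bond dimension.

For each fragment, choose a number- and spin-conserving Hamiltonian $h_I$ with lowest eigenvalue zero. Let $\tau_I$ be the equal mixture of one of its ground multiplets. Omitting the index $I$ where possible, we write

$$
H=h+H_{\rm env}+V,\qquad H_{\rm env}={\rm Tr}_I(\tau_IH),\qquad V=\sum_{a=1}^{r}A_a\otimes B_a .\tag{1}
$$

The $A_a$ act on the fragment and the $B_a$ on the rest. If $h$ is the spin-averaged cMF Hamiltonian, the $A_a$ can be taken as products of at most three field operators minus their averages. Thus $r=O(\tilde k^3)$ for any $N$. Fermionic signs are absorbed into $A_a$ and $B_a$. The ordering of fragments is immaterial, since $P_I$ conserves electron number and $\tau_I$ has a definite one.

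We describe the couplings by nonnegative constants such that, for every $I$,

$$
\sum_aA_a^\dagger A_a\le\alpha+\nu h_I,\qquad
\sum_aB_aB_a^\dagger\le\beta+\sum_{J\ne I}\mu_{IJ}h_J,\qquad
\sum_J\mu_{IJ}\le\mu<c:=1-\frac\nu4 .\tag{2}
$$

Such constants always exist: set $\mu=\nu=0$ and bound the operator norms using the absolute values of the integrals. For sharper values, split $B_a=\sum_XB_a^X$ into terms and use $B_aB_a^\dagger\le\sum_Xw_X^{-1}B_a^XB_a^{X\dagger}$, with positive weights summing to one. A term acting on one fragment then requires only an eigenvalue calculation on that fragment. The other terms can be bounded by their norms.

### 2.2 Reducing the environment to one number

We first show that the environment can be summarized by

$$
\sigma_0=\frac{c\beta+\mu\alpha/4}{c-\mu},\qquad\text{which satisfies}\qquad \sigma_0=\beta+\frac\mu c\Big(\sigma_0+\frac\alpha4\Big).\tag{3}
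$$

This summary must remain valid after other fragments have been truncated. Call $H'$ a *reduced Hamiltonian* if each fragment $J$ has undergone one of two operations:

- restriction to a subspace containing the support of $\tau_J$, possibly the whole space;
- freezing by the map ${\rm Tr}_J(\tau_J\,\cdot\,)$.

Primes denote the images of operators. Both maps are unital and completely positive. They therefore preserve operator inequalities and obey the Schwarz inequality $X'X'^\dagger\le(XX^\dagger)'$. Hence eqs 1 and 2 hold for every unfrozen fragment with the same constants, and $h_J'=0$ when $J$ is frozen.

The operator $H'_{\rm env}$ is itself a reduced Hamiltonian, with $I$ frozen as well. Taking the product of $\tau_I$ and its ground state as a trial state gives $E_g(H')\le E_g(H'_{\rm env})$.

For every reduced Hamiltonian and every unfrozen $I$, we claim that

$$
\sum_aB_a'B_a'^\dagger\le H'_{\rm env}-E_g(H'_{\rm env})+\sigma_0,\tag{4a}
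$$

$$
c\,h_I'\le H'-E_g(H')+\sigma_0+\alpha/4 .\tag{4b}
$$

The proof is by induction on the number of unfrozen fragments. Apply eq 4b to $H'_{\rm env}$ and each unfrozen $J\neq I$, and insert the result into eq 2:

$$
\sum_aB_a'B_a'^\dagger\le\beta+\frac\mu c\Big[H'_{\rm env}-E_g(H'_{\rm env})+\sigma_0+\frac\alpha4\Big].
$$

If there is no such $J$, this follows from eq 2 alone, which starts the induction. Since $\mu<c$, eq 3 gives eq 4a.

Next, $|\langle B_a'^\dagger v|A_a'v\rangle|\le\|B_a'^\dagger v\|^2+\|A_a'v\|^2/4$ for any vector $v$. Thus

$$
V'\ge-\sum_aB_a'B_a'^\dagger-(\alpha+\nu h_I')/4 .
$$

With eq 4a, this gives $H'\ge ch_I'+E_g(H'_{\rm env})-\sigma_0-\alpha/4$. Equation 4b follows, and the induction is complete.

### 2.3 The fragment Gramian

Choose an excitation window $\omega\ge0$, put $\sigma=\sigma_0+\omega$, and choose a cutoff $\Delta>\sigma$. Let $P_0$ project onto the $n_0$ eigenstates of $h$ with energy below $\Delta$. These states are always kept. Define

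$$
Q=1-P_0,\qquad \tilde h=Q(h-\sigma)Q,\qquad \delta=\Delta-\sigma,\qquad \Lambda=\|\tilde h\|,\qquad \kappa=\Lambda/\delta .
$$

We assume $Q\neq0$, since otherwise nothing is truncated. Our only further requirement is

$$
\sum_aQA_a^\dagger QA_aQ\le2\theta\,\tilde h\qquad\text{with }\theta<1.\tag{5}
$$

This can be checked on the fragment alone. By eq 2, the value $\theta=(\alpha+\nu\Delta)/(2\delta)$ is admissible, so raising $\Delta$ always meets the requirement when $\nu<2$.

To interpret $\theta$, let $\bar V^2$ bound $\|\sum A_a^\dagger A_a\|\,\|\sum B_aB_a^\dagger\|$ on all fragments and take $\mu=\nu=0$. Rescaling $A_a$ and $B_a$ inversely so that $\beta=(\Delta-\omega)/2$ gives $\theta=2\bar V^2/(\Delta-\omega)^2$. Thus $\theta$ measures the squared ratio of inter-fragment coupling to intra-fragment excitation energy. The cutoff $\Delta$ does not depend on the desired accuracy.

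The Gramian $G=QGQ$ is defined by

$$
\boxed{\;\tilde hG+G\tilde h=\mathcal A(P_0+G),\qquad \mathcal A(X)=\sum_aQA_aXA_a^\dagger Q\;}\tag{6}
$$

To solve this equation, introduce the order-preserving map

$$
\mathcal T(X)=\int_0^\infty e^{-t\tilde h}\mathcal A(X)e^{-t\tilde h}\,dt .
$$

Equation 6 is equivalent to $G=\mathcal T(P_0+G)$. For $X=QXQ\ge0$, eq 5 gives

$$
{\rm Tr}\,\tilde h\mathcal T(X)=\tfrac12{\rm Tr}\,\mathcal A(X)\le\theta\,{\rm Tr}\,\tilde hX .
$$

The powers of $\mathcal T$ therefore tend to zero. The unique solution is $G=\sum_{i\ge1}\mathcal T^i(P_0)\ge0$, and

$$
{\rm Tr}\,\tilde hG\le\frac{\gamma}{2(1-\theta)},\qquad \gamma={\rm Tr}\,\mathcal A(P_0).\tag{7}
$$

We now relate $G$ to exact states. Take any reduced Hamiltonian in which fragment $I$ is untouched, and any energy $E\le E_g(H')+\omega$. Dropping primes, write

$$
H-E=(h-\sigma)+K+V,\qquad K=H_{\rm env}-E+\sigma .
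$$

Equation 4a gives $K\ge\sum_aB_aB_a^\dagger$. If $F$ is a projector on the fragment and $y=Fy$, the Cauchy–Schwarz inequality yields

$$
|\langle y|V|v\rangle|\le\langle y|K|y\rangle^{1/2}\Big(\sum_a\|FA_av\|^2\Big)^{1/2}.\tag{8}
$$

With $F=Q$, $v=y$ and eq 5, the right side is at most $\sqrt{\theta/2}\,\langle y|\tilde h+K|y\rangle$. On the range of $Q$, the operator $M=Q(H-E)Q$ thus obeys

$$
0<\tfrac14(\tilde h+K)\le M\le\tfrac74(\tilde h+K).\tag{9}
$$

For a global vector $u=P_0u$, define $x=x(u)=-M^{-1}QVu$, as in Löwdin partitioning [18]. Suppose $\|u\|\le1$, so that its fragment RDM is at most $P_0$. Let $\rho={\rm Tr}_{\rm env}|x\rangle\langle x|$. For a fragment projector $F\le Q$, put $a_F=\langle Fx|K|Fx\rangle^{1/2}$.

Take the real part of the inner product of $Fx$ with $(\tilde h+K)x+QV(u+x)=0$. Equation 8, together with $\|v+v'\|^2\le2\|v\|^2+2\|v'\|^2$, gives

$$
\tfrac12{\rm Tr}\,F(\tilde h\rho+\rho\tilde h)+a_F^2\le a_F\big[2\,{\rm Tr}\,F\mathcal A(P_0+\rho)\big]^{1/2}.\tag{10}
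$$

Whatever the value of $a_F$, the right side minus $a_F^2$ is at most $\frac12{\rm Tr}\,F\mathcal A(P_0+\rho)$. Letting $F$ run over projectors of rank one, we obtain

$$
\tilde h\rho+\rho\tilde h\le\mathcal A(P_0+\rho).
$$

The environment has dropped out. Multiplying on both sides by $e^{-t\tilde h}$ and integrating gives $\rho\le\mathcal T(P_0+\rho)$. Iterating this inequality gives

$$
\boxed{\;{\rm Tr}_{\rm env}|x(u)\rangle\langle x(u)|\le\|u\|^2\,G\;}\tag{11}
$$

A normalized eigenstate $\Psi$ of energy $E$ satisfies $Q\Psi=x(P_0\Psi)$. Therefore, **the exact fragment RDM $\rho_I$ of every eigenstate with energy at most $E_g+\omega$ obeys $Q\rho_IQ\le G$.**

### 2.4 Energy bound for multiple states

Let $P\ge P_0$ be the retained projector and $R=1-P$. Define

$$
\Omega[X]=\Lambda X+\Lambda^{-1}\tilde hX\tilde h,\qquad \Omega=\Omega[G],\qquad \varepsilon=7\,{\rm Tr}\,R\Omega .\tag{12}
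$$

We first bound the energy carried by the discarded vector $Rx$. Let $\|u\|=1$ and $w={\rm Tr}\,R\Omega$. Equation 11 gives

$$
\langle Rx|\tilde h|Rx\rangle\le w,\qquad
|\langle Rx|R\tilde hx\rangle|\le\tfrac12\big(\Lambda\|Rx\|^2+\Lambda^{-1}\|R\tilde hx\|^2\big)\le\frac w2 .
$$

Moreover, $(\Lambda-\tilde h)G(\Lambda-\tilde h)\ge0$ implies $\mathcal A(P_0+\rho)\le\tilde hG+G\tilde h\le\Omega$. Equation 10 with $F=R$ therefore gives

$$
a_R^2\le\frac w2+a_R\sqrt{2w}\le\frac{3w}2+\frac{a_R^2}2,
$$

so $a_R^2\le3w$. By eq 9 and homogeneity,

$$
\langle Rx|M|Rx\rangle\le\varepsilon\|u\|^2.\tag{13}
$$

Next, completing the square gives, for any $v=Qv$,

$$
\langle u+v|H-E|u+v\rangle=\mathcal S(u)+\langle v-x(u)|M|v-x(u)\rangle,\tag{14}
$$

where $\mathcal S(u)=\langle u|H-E|u\rangle-\langle x(u)|M|x(u)\rangle$.

Let $E$ be the $j$th level of a sector, assumed to lie in the window. The left side of eq 14 is nonpositive on the span of the first $j$ eigenvectors. Since $M>0$, the projector $P_0$ is injective on this span. Its image is a $j$-dimensional space on which $\mathcal S(u)\le0$.

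For $u$ in that image, consider the trial vector $\phi=u+Px(u)$. It belongs to the same sector and contains only retained states of the fragment. Equations 13 and 14 give

$$
\langle\phi|H-E|\phi\rangle\le\varepsilon\|u\|^2\le\varepsilon\|\phi\|^2 .
$$

These trial vectors form a $j$-dimensional space. By the min–max principle, truncating this fragment raises the $j$th level by at most $\varepsilon$.

Finally, truncate the fragments one after another. Each intermediate operator is a reduced Hamiltonian, so the original Gramians apply at every step. Its ground level always lies in its own window. For another level, suppose that $E_j+\sum_I\varepsilon_I\le E_g+\omega$. By induction, this level never exceeds $E_g+\omega$. It therefore stays in the window, because truncation cannot lower the ground energy.

This proves our main result. **If eqs 2 and 5 hold and each $P_I$ contains $P_{0,I}$, then**

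$$
\boxed{\;0\le\tilde E_j-E_j\le\sum_{I=1}^N\varepsilon_I=7\sum_{I=1}^N{\rm Tr}\,(1-P_I)\Omega_I\;}\tag{15}
$$

**for the ground state, and simultaneously for every level with $E_j+\sum_I\varepsilon_I\le E_g+\omega$.**

Since the errors have the same sign, the same sum bounds the error of every excitation energy between these levels. No level spacing appears, so the dense spin manifolds of open-shell fragments are covered.

For a given number of states, the bound is smallest when $P_0$ is supplemented by the leading eigenvectors of $\Omega$. We call these the *Gramian local states*. If the $A_a$ are chosen as complete spin-tensor multiplets that change the electron number by definite amounts, eq 6 is invariant under spin and phase rotations. By uniqueness, $G$ and $\Omega$ then commute with the fragment's spin and electron number. The local states thus form multiplets, and completing the last one adds at most $\tilde k$ states to the counts below.

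### 2.5 Construction and convergence

We construct $G$ in low-rank form by the alternating direction implicit (ADI) technique. It is standard for Lyapunov equations [19], and related low-rank treatments of generalized equations are given in refs 20 and 21.

Fix $0<\eta<1-\theta$. Take the shifts $2\delta\,4^l$ for $l=0,\dots,\lfloor\log_4\kappa\rfloor$, each repeated $\lceil\log_9(1/\eta)\rceil$ times. Call them $b_1,\dots,b_s$, so that

$$
s=(1+\lfloor\log_4\kappa\rfloor)\,\lceil\log_9(1/\eta)\rceil .
$$

Define $z_0=1$ and

$$
z_i(t)=z_{i-1}(t)\,\frac{t-b_i}{t+b_i},\qquad f_i(t)=\frac{\sqrt{2b_i}}{t+b_i}\,z_{i-1}(t).
$$

Every $t\in[\delta,\Lambda]$ is within a factor of two of some shift $b$, for which $|t-b|/(t+b)\le1/3$. All other factors have modulus at most one. Hence $z_s(t)^2\le\eta$. A telescoping sum also gives

$$
1-z_s(t)z_s(t')=(t+t')\sum_{i=1}^sf_i(t)f_i(t').
$$

Apply this identity to eq 6 in the eigenbasis of $\tilde h$, with functions of $\tilde h$ taken to vanish on $P_0$. The result is

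$$
G=\Phi(P_0+G),\qquad \Phi(X)=z_s(\tilde h)Xz_s(\tilde h)+\sum_{i=1}^sf_i(\tilde h)\mathcal A(X)f_i(\tilde h).\tag{16}
$$

At $t=t'$, the identity gives $t\sum_if_i(t)^2\le1/2$. For $X=QXQ\ge0$, it follows that

$$
{\rm Tr}\,\tilde h\Phi(X)\le(\theta+\eta)\,{\rm Tr}\,\tilde hX.\tag{17}
$$

Starting from $X_0=0$, iterate $X_{d+1}=\Phi(P_0+X_d)$. Then $G-X_d=\Phi^d(G)\ge0$. The ranks obey

$$
{\rm rank}\,X_{d+1}\le(rs+1)\,{\rm rank}\,X_d+rsn_0,
$$

so ${\rm rank}\,X_d\le n_0[(rs+1)^d-1]$. The rank of $\Omega[X_d]$ is at most twice this.

Keeping the range of $\Omega[X_d]$ would leave a discarded weight of at most

$$
{\rm Tr}\,\Omega[G-X_d]\le(\kappa+1)\,{\rm Tr}\,\tilde h(G-X_d).
$$

The same number of leading eigenvectors of $\Omega$ does at least as well. Equations 7 and 17 now give, for $n$ Gramian local states and every integer $d\ge0$,

$$
\boxed{\;n\ge2n_0(rs+1)^d\quad\Longrightarrow\quad\varepsilon\le\frac{7(\kappa+1)\gamma}{2(1-\theta)}\,(\theta+\eta)^d\;}\tag{18}
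$$

Consequently $\varepsilon=O(n^{-p})$, with $p=\ln[1/(\theta+\eta)]/\ln(rs+1)$. The dimension $4^{\tilde k}$ does not appear. Choosing $\eta=\theta$ and letting $\theta\to0$ at bounded $\kappa$ gives

$$
p=(1+o(1))\,\frac{\ln(1/\theta)}{\ln[r\ln(1/\theta)]}.\tag{19}
$$

In practice, one would drop small eigenvalues after each iteration. This preserves $0\le X\le G$, because $\Phi$ preserves order. The traces of eqs 5 and 6 give

$$
{\rm Tr}\,\mathcal A(P_0+X)-2\,{\rm Tr}\,\tilde hX\ge2(1-\theta)\,{\rm Tr}\,\tilde h(G-X).
$$

Any such iterate therefore supplies a computable bound:

$$
\varepsilon\le7\,{\rm Tr}\,R\Omega[X]+\frac{7(\kappa+1)}{2(1-\theta)}\Big[{\rm Tr}\,\mathcal A(P_0+X)-2\,{\rm Tr}\,\tilde hX\Big].\tag{20}
$$

The workflow is as follows.

1. Evaluate the constants in eq 2, and choose $\omega$ and $\Delta$ so that eq 5 holds.
2. Iterate eq 16 independently on each fragment.
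3. Keep leading multiplets of $\Omega[X]$ until eq 20 meets the tolerance.
4. Build the cluster matrix product operator and run cDMRG as in ref 9.

An iteration at rank $n$ needs $O(rs(n+n_0))$ linear solves with the operators $\tilde h+b_i$. Table 1 compares this construction with the existing ones.

**Table 1.** Constructions of local states.

| Scheme | Calculation required | Treatment of excited states | Error bound supplied |
|---|---|---|---|
| ASD [4] | eigenstates on $\tilde k$ orbitals | more eigenstates | none |
| BIPS with DMET bath [9] | eigenstates on $2\tilde k$ orbitals | state average in a ground-state bath | none |
| TPSCI, XR refinement [5–8] | repeated coupled-fragment solutions | targeted roots | none |
| Gramian states | $n_0$ eigenstates and linear solves on $\tilde k$ orbitals | one basis for the whole window | eqs 15 and 20 |

Equation 15 holds for any retained space containing $P_0$. It can thus also certify a basis from another scheme in the same orthonormal orbitals. Adding Gramian states to such a basis cannot raise any level, and it confers the guarantee of eq 18.

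## 3. Results and discussion

We examine two models analytically. The first compares the Gramian states with the DMET and eigenstate criteria. The second limits what any criterion can achieve.

### 3.1 Ground-state accuracy for dispersion-bound aggregates

Consider identical centrosymmetric monomers with fixed electron numbers and otherwise arbitrary internal correlation. Each has a nondegenerate gerade ground state $|0\rangle$ and a gap $\Delta$. They interact through one dipole component $D$:

$$
H=\sum_Ih_I+\sum_{I<J}g_{IJ}D_ID_J.\tag{21}
$$

Let $g=\max_I\sum_J|g_{IJ}|$. For inverse-cube couplings in a chain or layer, $g$ is bounded independently of $N$. Let $\chi$ be the smallest number with $D^2\le\chi(2h+\Delta)$. For a harmonic monomer, $\chi$ is the static polarizability. We assume $\zeta=g\chi\le1/6$.

Here $r=n_0=1$. Take $A=g\sqrt{6\chi}\,D_I$ and $B=\sum_Jg_{IJ}D_J/(g\sqrt{6\chi})$. Since $(\sum_Jg_{IJ}D_J)^2\le g\sum_J|g_{IJ}|D_J^2$, eq 2 holds with

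$$
\alpha=6\zeta^2\Delta,\qquad \nu=12\zeta^2,\qquad \beta=\Delta/6,\qquad \mu=1/3 .
$$

Then $\sigma_0=\Delta/(4-18\zeta^2)<\Delta/3$. Choosing $\sigma=\Delta/3$ gives $\theta=27\zeta^2/2\le3/8$ and $\gamma\le6\zeta^2\Delta$. With $\eta=\theta$ and $n=2(s+1)^d$ states, eqs 15 and 18 yield

$$
0\le\frac{\tilde E_g-E_g}{N}\le34(\kappa+1)\,\Delta\,\zeta^2(27\zeta^2)^d .\tag{22}
$$

Thus $O(\ln^d(1/\zeta))$ states give an error of $O(\zeta^{2d+2})$ per monomer, for every aggregate size.

For the DMET construction, take a mean-field determinant that respects the monomer electron numbers and inversion symmetries. The inter-fragment block of its one-particle RDM vanishes, so no bath orbital is entangled with the fragment. The model RDM is $|0\rangle\langle0|$, and keeping all its states of nonzero weight gives $\tilde E_g=0$.

The eigenstate criterion also gives $\tilde E_g=0$ as long as all retained states are gerade, since then $PDP=0$. A monomer may have arbitrarily many such states below its first ungerade state.

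To bound the error of these two choices, put $D_0^2=\langle0|D^2|0\rangle$, $|1\rangle=D|0\rangle/D_0$ and $\bar e=\langle1|h|1\rangle$. Divide a chain with nearest-neighbor coupling $g_1$ into disjoint adjacent pairs. Give each pair its lowest state in the span of $|00\rangle$ and $|11\rangle$. Every dipole then has zero expectation, so the terms between pairs vanish. Hence

$$
0-E_g\ge\lfloor N/2\rfloor\Big(\sqrt{\bar e^{\,2}+g_1^2D_0^4}-\bar e\Big).\tag{23}
$$

Both criteria therefore leave an error of at least second order in the coupling. Equation 22 is already of fourth order at $d=1$. One can recover dispersion by using adjacent fragments as the bath, as ref 9 allows, but this requires a correlated calculation on several fragments and supplies no error bound.

### 3.2 Optimality of the exponent in an exactly solvable dimer

Fix an even $r=2m$, integers $\ell\ge2$ and $L\ge1$, and a coupling $0<\lambda\le1/8$. Each of two fragments has an orthonormal basis labeled by words of length at most $L$. The letters are pairs $(a,i)$ with $1\le a\le m$ and $1\le i\le\ell$. Equivalently, each fragment holds one electron, and the words label its orbitals. Put

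$$
t_i=1+\frac i\ell,\qquad C_{ii'}=\frac1{t_i+t_{i'}},\qquad E_*=-\frac{\lambda^2}{\ell^2}\sum_{ii'}C_{ii'}\in[-\lambda^2/2,\,0).
$$

Both local Hamiltonians are diagonal. The empty word has energy zero, and a word ending in $(a,i)$ has energy $t_i$. On the first fragment only, words of length $L$ receive the additional energy $E_*$.

Let $S_a|w\rangle=\ell^{-1/2}\sum_i|w(a,i)\rangle$ append a letter, and let $S_a$ annihilate words of length $L$. These are the familiar creation operators of a full Fock space, cut off at length $L$. The interaction is

$$
V=\lambda(T+T^\dagger),\qquad T=m^{-1/2}\sum_aS_a\otimes S_a .\tag{24}
$$

The product $S_a^\dagger S_b$ equals $\delta_{ab}$ times the projector onto words shorter than $L$. Thus $\sum_aS_aS_a^\dagger\le1$ and $\|T\|\le1$.

To check our assumptions, use for either fragment the $r$ pairs

$$
(A,B)=\Big(\sqrt{8/m}\,\lambda S_a,\ S_a/\sqrt8\Big),\qquad (A,B)=\Big(\sqrt8\,\lambda S_a^\dagger,\ S_a^\dagger/\sqrt{8m}\Big).
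$$

They give $\alpha=16\lambda^2$, $\beta=1/4$ and $\mu=\nu=0$. With $\omega=0$ and $\Delta=3/4$, we have $n_0=1$, $\kappa\le4$, $\gamma=8\lambda^2$ and $\theta=16\lambda^2$, for all $\ell$ and $L$.

The ground state can be written explicitly:

$$
\Psi=\sum_{d=0}^L\varphi^{\otimes d},\qquad
\varphi=-\frac{\lambda}{\ell\sqrt m}\sum_{a,i,i'}C_{ii'}\,|a,i\rangle\otimes|a,i'\rangle .\tag{25}
$$

Here $\varphi^{\otimes d}$ is a state on pairs of words of length $d$. For $1\le d\le L$, the relation $(t_i+t_{i'})C_{ii'}=1$ and the definition of $E_*$ give

$$
(h_1+h_2)\varphi^{\otimes d}=-\lambda T\varphi^{\otimes(d-1)}+\delta_{dL}E_*\varphi^{\otimes L},\qquad
\lambda T^\dagger\varphi^{\otimes d}=E_*\varphi^{\otimes(d-1)}.
$$

Summing over $d$ yields $H\Psi=E_*\Psi$. Since $\|V\|\le2\lambda$, the second eigenvalue of $H$ is at least $3/4-2\lambda\ge1/2$. Therefore $\Psi$ is the ground state, with a gap of at least $1/2$. Also $\|\varphi\|^2\le\lambda^2/4$, so $\|\Psi\|^2\le2$.

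The Schmidt values of $\Psi$ are controlled by the Cauchy matrix $C$. This matrix is positive definite, being the Gram matrix of the functions $e^{-t_iy}$ on $y>0$. The classical formula for its inverse gives

$$
(C^{-1})_{ii}=2t_i\prod_{i'\ne i}\Big(\frac{t_i+t_{i'}}{t_i-t_{i'}}\Big)^2
\le4\left[\frac{(4\ell)^{\ell-1}}{(i-1)!\,(\ell-i)!}\right]^2\le22^{2\ell}.\tag{26}
$$

The last step uses $(i-1)!(\ell-i)!\ge(\ell-1)!/2^{\ell-1}$, $\ell^\ell/\ell!\le e^\ell$ and $8e<22$. The smallest eigenvalue of $C$ thus satisfies $c_{\min}\ge1/{\rm Tr}\,C^{-1}\ge22^{-2\ell}/\ell$.

Different word lengths are orthogonal on both fragments. The term $d=L$ of eq 25 therefore contributes $(m\ell)^L$ squared Schmidt values, each at least $[\lambda^2c_{\min}^2/(m\ell^2)]^L$.

Given $n$, choose $L=\lceil\ln(2n)/\ln(m\ell)\rceil$. At least half of these values then lie outside the largest $n$. After normalization, the discarded weight is at least $\xi^L/4$, where $\xi=\lambda^2\ell^{-3}22^{-4\ell}$.

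A normalized state built from $n$ local states has Schmidt rank at most $n$. By the Eckart–Young theorem, its weight orthogonal to $\Psi$ is at least $\xi^L/4$. Multiplying by the gap, we find that **every choice of $n$ local states, even one made from the exact wave function, has**

$$
\boxed{\;\tilde E_g-E_g\ge\frac{\xi^L}8\ge\frac\xi8\,(2n)^{-p_+},\qquad p_+=\frac{\ln(1/\xi)}{\ln(m\ell)}\;}\tag{27}
$$

The model parameters $r$, $\theta$, $\gamma$, $n_0$ and the bound on $\kappa$ do not depend on $n$. No error bound depending only on these parameters can therefore have an exponent greater than $p_+$.

Finally, let $\theta\to0$ with $\ell=\lceil\ln(1/\theta)/\ln\ln(1/\theta)\rceil$. Then

$$
\ln(1/\xi)=(1+o(1))\ln(1/\theta),\qquad \ln(m\ell)=(1+o(1))\ln[r\ln(1/\theta)] .
$$

Comparison with eq 19 gives $p_+/p\to1$. The Gramian states thus attain the best possible weak-coupling exponent for every even $r$, including its leading constant.

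### 3.3 Range of applicability

Equation 15 controls the truncation of the local states. Errors from the active space and from a finite cDMRG bond dimension are separate. The optimality in Section 3.2 is a worst-case statement over Hamiltonians with given parameters. A particular molecule may converge faster, and its exact RDM may give a smaller basis.

The bound holds for each finite system satisfying eqs 2 and 5. Uniformity in $N$ requires the constants in eq 2 to stay bounded, as they do for summable couplings. For unscreened charge–charge terms, the estimates of Section 2.1 grow with $N$, logarithmically in the case of a chain.

Strong covalent coupling may force a high cutoff $\Delta$ and hence a large $n_0$. In the extreme case nothing is discarded. We have performed no molecular calculations, so neither the numerical tightness of eq 20 nor the run time relative to a DMET model calculation has been established.

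## 4. Conclusion

We have constructed local states for BIPS-DMRG from one Lyapunov equation per fragment. Its solution bounds the exact RDMs of all eigenstates in an energy window, so one spin-adapted basis serves ground and excited states without a bath. The discarded weights give a computable energy bound that is additive over fragments, and the convergence exponent is asymptotically optimal at weak coupling. The next steps are to implement eq 16 with matrix product states and to measure the tightness of the bound for molecular aggregates and polynuclear complexes.
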